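\documentclass[11pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\DeclareMathOperator{\rank}{\sf rank}
\DeclareMathOperator{\Tr}{\sf Tr}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqm}{\mathbb{F}_{q^m}}
\newcommand{\linspan}[1]{\left< #1 \right>}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\ds}{d_{\mathrm{S}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\calC}{\mathcal{C}}

\title{An Elementary Approach to Errors, Erasures and Deviations in the Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the main result of Silva, Kschischang and K\"otter on error control in random network coding. That result states that subspace decoding of a lifted rank-metric code is rank decoding with erasures and deviations; that a code of minimum rank distance $d$ corrects $\epsilon$ errors, $\mu$ erasures and $\delta$ deviations exactly when $2\epsilon+\mu+\delta\leq d-1$; and that Gabidulin codes can be decoded up to this bound in an expected $O(dm)$ operations in $\Fqm$. The first two statements are derived from the kernel of a single linear map. For the third, each erasure or deviation is removed by a first-order difference of the syndromes. No minimal polynomials, modified key equation or root-finding algorithm are needed.
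\end{abstract}

\section{Introduction}

A network that forwards random linear combinations of packets preserves, at best, the space that the packets span. K\"otter and Kschischang \cite{KK} therefore proposed codes whose codewords are subspaces. Silva, Kschischang and K\"otter \cite{SKK} constructed such codes by lifting rank-metric codes. Their main result has three parts.
\begin{enumerate}
\item A received subspace amounts to a received matrix with $\mu$ \emph{erasures} and $\delta$ \emph{deviations}. Its distance to a lifted codeword is $2\epsilon+\mu+\delta$, where $\epsilon$ counts the remaining errors \cite[Theorem~9]{SKK}.
\item A code of minimum rank distance $d$ corrects all such patterns if and only if $2\epsilon+\mu+\delta\leq d-1$ \cite[Theorem~11]{SKK}.
\item For any Gabidulin code of length $n\leq m$ over $\Fqm$, the correction takes an expected $O(dm)$ operations in $\Fqm$ \cite[Section~VI]{SKK}.
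\end{enumerate}
In \cite{SKK}, the first part is proved by a chain of block-matrix operations on an echelon form. The second depends on a separate rank-minimization result \cite[Proposition~10 and Lemma~14]{SKK}. The third uses three minimal linearized polynomials and a modified key equation, and calls on three outside algorithms: a Berlekamp--Massey algorithm \cite{RP}, Gabidulin's solver for structured systems \cite{Gab}, and a probabilistic root finder \cite{SR}.

Later work has simplified parts of this theory in two ways. The first is puncturing. Short proofs of the correction capability under errors and erasures appear in \cite{SKmetrics,MP}. For Gabidulin codes, both kinds of side information can be eliminated, leaving an errors-only problem \cite{GP,ALR}. Augot, Loidreau and Robert \cite{ALR} do this by puncturing and applying an annihilator polynomial. Their decoder, like the interpolation decoder of \cite{KK}, has cost quadratic in $n$ even when $d$ is small.

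The second is to work in a transform domain. Silva and Kschischang \cite{SKfast} extend the syndromes by a recurrence and then invert a transform, which in general takes $nm$ multiplications; see also \cite{Ran}. Li, Sidorenko and Silva \cite{LSS} treat erasures in this domain. Wachter-Zeh's Gao-like error-erasure decoder, which is described and accelerated in \cite{PW}, assumes $n=m$ and a normal basis, and retains the minimal polynomials and a modified key equation.

In this paper, we prove all three parts without extra hypotheses and without quoting any decoding algorithm. For the first two, we restrict the error matrix to a subspace and read its values in a quotient space. The kernel of this map can be identified both with the kernel of the block matrix of \cite{SKK} and with the intersection of the transmitted and received subspaces. One dimension count thus replaces both the block-matrix operations and the rank minimization.

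The larger simplification is in the third part. A first-order difference deletes one term from the syndrome sequence and can be undone by a first-order recurrence. This step removes the erasures, removes the deviations, and also proves that the errors-only case is decoded correctly. Once all syndromes are known, we recover the error word by Gaussian elimination with random pivots, which keeps the cost at $O(dm)$.

The individual tools are classical, and our contribution is the proof assembled from them. Lemma~\ref{lem:rank} is a coordinate-free form of a rank identity of Marsaglia and Styan \cite{MS}, and it is already noted in \cite{SKK} that a change of bases turns erasures and deviations into erased rows and columns. The differences are analogues of Forney's modified syndromes \cite{Forney}, and the same elimination step drives Gabidulin's solver \cite{Gab}. The use of Euclid's algorithm comes from \cite{Sug,Gab}, and the recursive extension from \cite{SKfast}. The last step combines Wedderburn's rank-one reduction \cite{Wed} with the idea of Skachek and Roth \cite{SR} of evaluating a linearized polynomial at random points.

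Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:general} proves the first two parts, Section~\ref{sec:gab} proves the third, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Matrices over $\Fq$ act on row vectors. We write $\linspan{A}$ for the row space of $A$ and $\ker A=\{u: uA=0\}$. Two subspaces are \emph{nested} if one contains the other.

A \emph{rank-metric code} is a set $\calC\subseteq\Fq^{n\times m}$ with at least two elements, not necessarily linear. Its minimum distance $d$ is the least rank of a difference of distinct codewords. The \emph{lifting} of $\bm{x}\in\Fq^{n\times m}$ is its graph
\[
\I(\bm{x})=\linspan{\mat{I&\bm{x}}}=\{(u,u\bm{x}): u\in\Fq^{1\times n}\},
\]
and the \emph{subspace distance} is $\ds(U,V)=\dim U+\dim V-2\dim(U\cap V)$.

\subsection{Errors, Erasures and Deviations}

Following \cite{SKK}, a \emph{received tuple} with $\mu$ erasures and $\delta$ deviations is a triple
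\[
(\bm{r},\hat L,\hat E)\in\Fq^{n\times m}\times\Fq^{n\times\mu}\times\Fq^{\delta\times m},
\qquad \rank\hat L=\mu,\quad \rank\hat E=\delta .
\]
Its number of \emph{errors} relative to a word $\bm{x}$ is
\[
\epsilon(\bm{x})\triangleq\rank\mat{\hat L&\bm{r}-\bm{x}\\0&\hat E}-\mu-\delta .
\]
The generalized decoding problem is to minimize $\epsilon(\cdot)$ over $\calC$. A pattern is \emph{corrected} if the transmitted codeword is the only minimizer.

\section{Generalized Decoding of Rank-Metric Codes}
\label{sec:general}

\subsection{The Induced Map}

Given a received tuple, put $D=\ker\hat L$ and $W=\linspan{\hat E}$. These spaces have dimensions $n-\mu$ and $\delta$, and all subspaces of these dimensions arise from some $\hat L$ and $\hat E$.

\medskip
\begin{definition}
The map \emph{induced} by $\bm{e}\in\Fq^{n\times m}$ is
\[
\overline{\bm{e}}\colon D\to\Fq^{1\times m}/W,\qquad u\mapsto u\bm{e}+W .
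\]
\end{definition}
\medskip

The assignment $\bm{e}\mapsto\overline{\bm{e}}$ is linear. Every linear map $D\to\Fq^{1\times m}/W$ is induced by some matrix, because $\bm{e}$ may be prescribed freely on a basis of $D$.

\medskip
\begin{example}
If the columns of $\hat L$ and the rows of $\hat E$ are unit vectors, then $\overline{\bm{e}}$ is $\bm{e}$ with $\mu$ rows and $\delta$ columns deleted.
\end{example}

\medskip
\begin{lemma}\label{lem:rank}
For every $\bm{e}\in\Fq^{n\times m}$,
\[
\rank\mat{\hat L&\bm{e}\\0&\hat E}=\mu+\delta+\rank\overline{\bm{e}} .
\]
In particular, $\epsilon(\bm{x})=\rank\overline{\bm{r}-\bm{x}}$.
\end{lemma}
\begin{IEEEproof}
A vector $(u,v)$ lies in the kernel of the block matrix when $u\in D$ and $u\bm{e}=-v\hat E$. Such a $v$ exists exactly when $u\in\ker\overline{\bm{e}}$, and it is then unique. The block matrix therefore has $n+\delta$ rows and a kernel of dimension $n-\mu-\rank\overline{\bm{e}}$.
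\end{IEEEproof}

\subsection{Subspace Distance}

\begin{definition}\label{def:reduction}
A received tuple is a \emph{reduction} of a subspace $U\subseteq\Fq^{1\times(n+m)}$ if
\begin{equation}\label{eq:reduction}
U=\{(u,u\bm{r}+w): u\in D,\ w\in W\}.
\end{equation}
\end{definition}
\medskip

Every $U$ has a reduction. Take $D$ to be the projection of $U$ on the first $n$ coordinates, take $W=\{w:(0,w)\in U\}$, and choose $\bm{r}$ so that $(u,u\bm{r})\in U$ for each $u$ in a basis of $D$. The reductions of \cite{SKK} are a normalized special case, as we check in the Appendix.

\medskip
\begin{theorem}\label{thm:distance}
If $(\bm{r},\hat L,\hat E)$ is a reduction of $U$, then, for every $\bm{x}\in\Fq^{n\times m}$,
\[
\ds(\I(\bm{x}),U)=2\epsilon(\bm{x})+\mu+\delta
=2\rank\mat{\hat L&\bm{r}-\bm{x}\\0&\hat E}-\mu-\delta .
\]
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:reduction}, $(u,u\bm{x})\in U$ if and only if $u\in\ker\overline{\bm{r}-\bm{x}}$. Hence $\I(\bm{x})$, $U$ and their intersection have dimensions $n$, $n-\mu+\delta$ and $n-\mu-\epsilon(\bm{x})$, respectively.
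\end{IEEEproof}
\medskip

Minimum distance decoding of a lifted code is therefore the generalized decoding problem.

\subsection{Correction Capability}

By Lemma~\ref{lem:rank}, patterns of $\epsilon$ errors, $\mu$ erasures and $\delta$ deviations exist precisely when $0\leq\epsilon\leq\min\{n-\mu,m-\delta\}$. The next theorem covers all such triples.

\medskip
\begin{theorem}\label{thm:capability}
Let $\calC\subseteq\Fq^{n\times m}$ have minimum distance $d$. All patterns of $\epsilon$ errors, $\mu$ erasures and $\delta$ deviations are corrected if and only if $2\epsilon+\mu+\delta\leq d-1$.
\end{theorem}
\begin{IEEEproof}
Suppose that a pattern is not corrected, so that $\epsilon(\bm{x}')\leq\epsilon(\bm{x})=\epsilon$ for distinct codewords $\bm{x},\bm{x}'$. Since $\overline{\bm{x}'-\bm{x}}=\overline{\bm{r}-\bm{x}}-\overline{\bm{r}-\bm{x}'}$,
\[
d\leq\rank(\bm{x}'-\bm{x})\leq\rank\mat{\hat L&\bm{x}'-\bm{x}\\0&\hat E}
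=\mu+\delta+\rank\overline{\bm{x}'-\bm{x}}\leq\mu+\delta+2\epsilon .
\]

Now suppose that $d\leq\mu+\delta+2\epsilon$, and take codewords whose difference $\Delta=\bm{x}'-\bm{x}$ has rank $d$. Choose $D$ of dimension $n-\mu$ nested with $\ker\Delta$, and then $W$ of dimension $\delta$ nested with $D\Delta$. Then $\overline\Delta$ has rank $\rho=\max\{d-\mu-\delta,0\}\leq2\epsilon$. In suitable bases $\overline\Delta=J_\rho$, where $J_k$ has ones in its first $k$ diagonal positions and zeros elsewhere. Choose $\bm{r}$ with $\overline{\bm{r}-\bm{x}}=J_\epsilon$. Then $\epsilon(\bm{x})=\epsilon$, while $\epsilon(\bm{x}')=\rank(J_\epsilon-J_\rho)=|\epsilon-\rho|\leq\epsilon$.
\end{IEEEproof}
\medskip

In terms of the total number of errata $\tau=\epsilon+\mu+\delta$, the condition reads $2\tau\leq d-1+\mu+\delta$.

\section{Decoding Gabidulin Codes by Differences}
\label{sec:gab}

\subsection{Preliminaries}

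Identify $\Fq^{1\times m}$ with $\Fqm$, so that a word $\bm{e}$ has entries $e_1,\ldots,e_n\in\Fqm$, whose $\Fq$-span is $\linspan{\bm{e}}$. For any integer $i$, let $z\mapsto z^{[i]}$ be the $i$th power of the automorphism $z\mapsto z^q$. The trace $\Tr(z)=\sum_{\ell=0}^{m-1}z^{[\ell]}$ is a nonzero $\Fq$-linear map to $\Fq$, so the form $\Tr(yz)$ is nondegenerate.

Fix $h_1,\ldots,h_n\in\Fqm$, linearly independent over $\Fq$, and define the \emph{syndromes}
\[
S_\ell(\bm{e})=\sum_{i=1}^n h_i^{[\ell]}e_i,\qquad \ell\geq0 .
\]
The \emph{Gabidulin code} of minimum distance $d\leq n$ consists of the words with $S_0=\cdots=S_{d-2}=0$ \cite{Gab}.

An \emph{operation} is an arithmetic operation in $\Fqm$, a power $z^{[i]}$, or the drawing of a random element. We charge one operation for $m$ operations in $\Fq$, the cost of one addition in $\Fqm$. Two items are precomputed: an element $\theta$ of trace $1$ and, as in \cite{SKK}, a right inverse of the matrix with rows $h_1,\ldots,h_n$. The latter recovers $c_1,\ldots,c_n\in\Fq$ from $\sum_i c_ih_i$ in $O(n)$ operations.

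\medskip
\begin{theorem}\label{thm:decoder}
Let $\bm{x}$ be a codeword of a Gabidulin code, and let $(\bm{r},\hat L,\hat E)$ be a received tuple with $2\epsilon(\bm{x})+\mu+\delta\leq d-1$. Then $\bm{x}$ can be computed from the tuple in an expected $O(dm)$ operations.
\end{theorem}
\medskip

The output is always correct. The expectation is over the random choices of the decoder, as it is in \cite{SKK}. We will first compute $m$ syndromes of $\bm{r}-\bm{x}$ from the $d-1$ known ones, and then recover $\bm{r}-\bm{x}$ from them. The side information enters through the following expansion.

\medskip
\begin{lemma}\label{lem:expansion}
If $\rank\overline{\bm{e}}\leq t$, then $\bm{e}=\sum_{j=1}^{\mu+\delta+t}L_jE_j$ with $L_j\in\Fq^{n\times1}$ and $E_j\in\Fq^{1\times m}$, where $L_1,\ldots,L_\mu$ are the columns of $\hat L$ and $E_{\mu+1},\ldots,E_{\mu+\delta}$ are the rows of $\hat E$.
\end{lemma}
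\begin{IEEEproof}
The space $D\bm{e}$ lies in the span of the rows of $\hat E$ and $t$ further vectors. Call all of these $E_j$, $j>\mu$. Prescribing the values $uL_j$ on a basis of $D$, we find columns $L_j$ with $u\bm{e}=\sum_{j>\mu}(uL_j)E_j$ for all $u\in D$. The matrix $\bm{e}-\sum_{j>\mu}L_jE_j$ vanishes on $D=\ker\hat L$, so its columns are combinations of those of $\hat L$.
\end{IEEEproof}

\subsection{Removing One Term}

For a column $L=(c_1,\ldots,c_n)^T$ over $\Fq$ we have $S_\ell(LE)=X^{[\ell]}E$, where $X=\sum_ic_ih_i$ is the \emph{locator} of $L$. This suggests the following definition.

\medskip
\begin{definition}
A \emph{$\tau$-term sequence} is a sequence
\[
s_\ell=\sum_{j=1}^\tau X_j^{[\ell]}E_j,\qquad\ell\geq0 .
\]
Its \emph{locators} $X_j$ and \emph{values} $E_j$ are arbitrary elements of $\Fqm$, possibly dependent or zero.
\end{definition}
\medskip

Given $a\in\Fqm$, put $c=a^q/a$ (or $c=1$ if $a=0$) and $\varphi(z)=z^q-cz$. Then $c\neq0$ and $\varphi(a)=0$. Term by term, we have
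\begin{align}
s_{\ell+1}-c^{[\ell]}s_\ell&=\sum_{j}\varphi(X_j)^{[\ell]}\,E_j,\label{eq:erasure}\\
s_\ell^{\,q}-c\,s_{\ell+1}&=\sum_{j}(X_j^q)^{[\ell]}\,\varphi(E_j).\label{eq:deviation}
\end{align}
If $a$ is a locator, then \eqref{eq:erasure} is a $(\tau-1)$-term sequence. If $a$ is a value, then \eqref{eq:deviation} is one. In either case, call this sequence the \emph{difference} $s'$. The first $N$ entries of $s$ give the first $N-1$ entries of $s'$. In the other direction, $s_\ell$ and $s'_\ell$ give $s_{\ell+1}$ in $O(1)$ operations.

\medskip
\begin{lemma}\label{lem:zero}
A $t$-term sequence that begins with $t$ zeros is zero.
\end{lemma}
\begin{IEEEproof}
This is clear for $t=0$. For $t>0$, the difference \eqref{eq:erasure} with $a=X_1$ has $t-1$ terms and begins with $t-1$ zeros, so it is zero by induction. Thus $s_{\ell+1}=c^{[\ell]}s_\ell$ for all $\ell$, and $s_0=0$.
\end{IEEEproof}

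\subsection{Completing the Syndromes}

We first treat the case without side information.

\medskip
\begin{lemma}\label{lem:euclid}
From the first $2t$ entries of a $t$-term sequence, $t\geq1$, one can compute in $O(t^2)$ operations $a_0,\ldots,a_t\in\Fqm$, not all zero, such that
\begin{equation}\label{eq:recurrence}
\sum_{i=0}^t a_i s_{\ell-i}^{[i]}=0\qquad\text{for all }\ell\geq t .
\end{equation}
\end{lemma}
\begin{IEEEproof}
With $\sigma(z)=\sum_ia_iz^{[i]}$, the left side equals $\sum_jX_j^{[\ell]}\sigma(E_j)$, which is a $t$-term sequence in $\ell-t$. By Lemma~\ref{lem:zero}, \emph{any} nonzero solution of the $t$ linear equations with $t\leq\ell<2t$ will do.

Euclid's algorithm finds one quickly. We use formal polynomials $\sum_if_iz^{[i]}$, and let $\deg$ denote the largest $i$ with $f_i\neq0$. Degrees add under composition, and cancelling leading terms gives division with remainder. Start from
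\[
(\omega_{-1},\sigma_{-1})=(z^{[2t]},0),\qquad
(\omega_0,\sigma_0)=\Big(\sum_{\ell<2t}s_\ell z^{[\ell]},\ z\Big).
\]
While $\deg\omega_k\geq t$, set
\[
\omega_{k+1}=\omega_{k-1}-Q_k\circ\omega_k,\qquad
\sigma_{k+1}=\sigma_{k-1}-Q_k\circ\sigma_k,
\]
where the quotient $Q_k$ makes $\deg\omega_{k+1}<\deg\omega_k$. By induction, $\sigma_k\circ\omega_0$ agrees with $\omega_k$ in all degrees below $2t$, and $\deg\sigma_k=\sum_{i<k}\deg Q_i=2t-\deg\omega_{k-1}$.

At termination, $\deg\omega_k<t\leq\deg\omega_{k-1}$. Hence $\sigma=\sigma_k$ is nonzero of degree at most $t$, and the coefficients of $\sigma\circ\omega_0$ in degrees $t,\ldots,2t-1$ vanish. These are the required equations. Step $i$ costs $O(t\deg Q_i)$, and $\sum_i\deg Q_i\leq t$.
\end{IEEEproof}

\medskip
\begin{proposition}\label{prop:complete}
Let $s$ be a $(\mu+\delta+t)$-term sequence in which $\mu$ terms have known locators and $\delta$ other terms have known values. If $2t+\mu+\delta<d\leq m$, then $s_0,\ldots,s_{m-1}$ can be computed from the first $2t+\mu+\delta$ entries in $O(dm)$ operations.
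\end{proposition}
\begin{IEEEproof}
If some locator or value is known, pass to the corresponding difference $s'$. This lowers both $\mu+\delta$ and the number of known entries by one. By \eqref{eq:erasure} and \eqref{eq:deviation}, the other known locators and values remain known. Complete $s'$ recursively, and recover $s$ from $s_0$ and $s'$. Each of these $\mu+\delta$ levels costs $O(m)$.

It remains to treat $\mu=\delta=0$. If $t=0$, then $s=0$. Otherwise, apply Lemma~\ref{lem:euclid} and let $p$ be least with $a_p\neq0$. Then \eqref{eq:recurrence} gives each new entry $s_{\ell-p}$ from earlier ones in $O(t)$ operations.
\end{IEEEproof}

\subsection{Recovering the Error Word}

\begin{proposition}\label{prop:recover}
A word $\bm{e}$ of rank less than $d$ can be computed from $s_\ell=S_\ell(\bm{e})$, $0\leq\ell<m$, in an expected $O(dm)$ operations.
\end{proposition}
\begin{IEEEproof}
Exchanging the order of summation gives, for $y,z\in\Fqm$,
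\begin{align}
\sum_{\ell=0}^{m-1}s_\ell z^{[\ell]}&=\sum_{i=1}^n\Tr(h_iz)\,e_i,\label{eq:row}\\
\sum_{\ell=0}^{m-1}(ys_\ell)^{[-\ell]}&=\sum_{i=1}^n\Tr(ye_i)\,h_i.\label{eq:column}
\end{align}
The linear forms $z\mapsto\Tr(h_iz)$ are independent. Hence, for uniformly random $z$, the element $E$ given by \eqref{eq:row} is uniform on $\linspan{\bm{e}}$. In particular, if all $s_\ell$ vanish, then $\bm{e}=0$ and we stop.

Otherwise, draw $z$ until $E\neq0$, which takes at most two draws on average. Put $y=\theta/E$, and let $X$ be the element \eqref{eq:column}. It is the locator of the column $L=(\Tr(ye_i))_i$, so we obtain $L$. The entries of $\bm{e}-LE$ are the images of the $e_i$ under the $\Fq$-linear map $v\mapsto v-\Tr(yv)E$. This map kills $E\in\linspan{\bm{e}}$, so $\bm{e}-LE$ has smaller rank than $\bm{e}$.

Record $LE$ and repeat with $\bm{e}-LE$, whose syndromes are $s_\ell-X^{[\ell]}E$. After fewer than $d$ rounds, each of expected cost $O(m)$, the recorded terms sum to $\bm{e}$.
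\end{IEEEproof}

\subsection{The Decoder and Its Complexity}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:decoder}]
Put $\bm{e}=\bm{r}-\bm{x}$ and $t=\lfloor(d-1-\mu-\delta)/2\rfloor$. The decoder knows $t$, and $\rank\overline{\bm{e}}=\epsilon(\bm{x})\leq t$. By Lemma~\ref{lem:expansion}, $\rank\bm{e}\leq\mu+\delta+t<d$, and $S_\ell(\bm{e})$ is a $(\mu+\delta+t)$-term sequence, with $\mu$ locators supplied by $\hat L$ and $\delta$ values of other terms supplied by $\hat E$. The decoder proceeds as follows.
\begin{enumerate}
\item Compute these $\mu$ locators and the syndromes $S_\ell(\bm{e})=S_\ell(\bm{r})$, $0\leq\ell\leq d-2$.
\item Compute $S_0(\bm{e}),\ldots,S_{m-1}(\bm{e})$ by Proposition~\ref{prop:complete}.
\item Compute $\bm{e}$ by Proposition~\ref{prop:recover}, and output $\bm{r}-\bm{e}$.
\end{enumerate}
The steps cost $O(dn)$, $O(dm)$ and an expected $O(dm)$ operations, respectively, and $n\leq m$.
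\end{IEEEproof}

\subsection{Practical Considerations}

Two variants of the complexity bound are given in \cite{SKK}, and both follow from the same argument.

For long packets with $n\mid m$, one uses the Cartesian product of $m/n$ Gabidulin codes in $\Fq^{n\times n}$. The expansion of Lemma~\ref{lem:expansion} restricts to each block of $n$ columns. The known values may become dependent, which Proposition~\ref{prop:complete} allows. Each block thus costs an expected $O(dn)$ operations in $\mathbb{F}_{q^n}$, for a total of $O(dM)$ with packets of length $M=n+m$.

Randomness can be avoided at the price of $O(m^3)$ further operations in $\Fq$. Let $d\geq2$. After step 2, the whole periodic sequence $S_\ell(\bm{e})$ is known, and we apply Lemma~\ref{lem:euclid} to it with $t=d-1$. By \eqref{eq:recurrence}, all syndromes of the word $(\sigma(e_i))_i$ vanish, so every $e_i$ is a root of $\sigma$. Linear algebra over $\Fq$ gives a basis $\{E_j\}$ of the root space, which has dimension less than $d$, and elements $y_j$ such that the forms $v\mapsto\Tr(y_jv)$ are dual to this basis. Then $e_i=\sum_j\Tr(y_je_i)E_j$, and \eqref{eq:column} supplies the coefficients.

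\section{Conclusions}
\label{sec:concl}

Erasures restrict the domain of the error matrix, and deviations replace its codomain by a quotient. The distance formula and the exact correction capability of \cite{SKK} both follow by counting dimensions for the induced map. For Gabidulin codes, each erasure or deviation uses up one syndrome through a first-order difference, and each error uses up two in Euclid's algorithm. This gives the bound $2\epsilon+\mu+\delta\leq d-1$ at the complexity obtained in \cite{SKK}, for every $n\leq m$ and every choice of $h_1,\ldots,h_n$.

\appendix[Comparison of the Two Definitions of a Reduction]

For $\mathcal{U}\subseteq\{1,\ldots,n\}$, let $I_{\mathcal{U}}$ consist of the columns of the $n\times n$ identity matrix indexed by $\mathcal{U}$. In \cite{SKK}, a received tuple is called a reduction of a matrix $Y$ if, for some $\mathcal{U}$ of size $\mu$,
\[
I_{\mathcal{U}}^T\hat L=-I,\qquad I_{\mathcal{U}}^T\bm{r}=0,\qquad
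\linspan{Y}=\linspan{\mat{P&\bm{r}\\0&\hat E}},\quad\text{where } P=I+\hat LI_{\mathcal{U}}^T .
\]
The first condition gives $P\hat L=0$. Also $uP=u$ for $u\in D$, so $\linspan{P}=D$. The second condition gives $\mat{P&\bm{r}}=P\mat{I&\bm{r}}$. The third is therefore exactly \eqref{eq:reduction} with $U=\linspan{Y}$, and Theorem~\ref{thm:distance} contains \cite[Theorem~9]{SKK}.

Any reduction in the sense of Definition~\ref{def:reduction} can be brought to this form without changing \eqref{eq:reduction}. Let $\mathcal{U}$ index $\mu$ independent rows of $\hat L$, use column operations to make these rows $-I$, and replace $\bm{r}$ by $P\bm{r}$.

\end{document}
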